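\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uK}{\underline{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tor}{\operatorname{tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[K\"unneth retractions]{K\"unneth Retractions for $AD$ Algebras
with Finitely Many Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eilers proved that $AD$ algebras of real rank zero with finitely many
ideals are determined by their scaled, ordered, graded $K$-theory. The
main step is to split the K\"unneth sequence with coefficients in
$\QQ/\ZZ$ compatibly with all ideals. We give a simpler proof, which
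constructs a retraction onto the divisible term instead of a section.
There are no local splittings to glue: one starts from the zero map and
adds corrections, each obtained by a single use of the injectivity of
divisible groups.
\end{abstract}
\maketitle

\section{Introduction}

An $AD$ algebra is the inductive limit of a sequence of finite direct
sums of matrix algebras over $\CC$, $C(S^1)$ and the dimension drop
intervals
\[
\mathbb I_n^\sim=\{f\in C([0,1],M_n)\mid f(0),f(1)\in\CC 1\}.
\]
Elliott \cite{Ell} classified the simple $AD$ algebras of real rank zero
by the ordered group $K_*=K_0\oplus K_1$ and its scale. For nonsimple
algebras this invariant is insufficient, by an example of
D\u{a}d\u{a}rlat and Loring \cite{DL}. A complete invariant is obtained
by adding $K$-theory with coefficients \cite{DG}.

The algebras in that example have infinitely many ideals. Eilers
\cite[Theorem 1.1]{Ei}, following Gong's work on $AH$ algebras
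\cite{Go}, showed that this is unavoidable. This note gives a simpler
proof of his theorem.

\begin{theorem}[Eilers]\label{main}
Let $A$ and $B$ be $AD$ algebras of real rank zero with finitely many
ideals. Every isomorphism of scaled, ordered, graded groups
\[
[K_*(A),K_*(A)^+,\Sigma(A)]\longrightarrow[K_*(B),K_*(B)^+,\Sigma(B)]
\]
is induced by a $*$-isomorphism from $A$ to $B$. In particular, this
invariant is complete for such algebras.
\end{theorem}

As in \cite{Ei}, we start from the classification by $K$-theory with
coefficients, which holds for any ideal lattice, and must show that the
coefficients are redundant when the lattice is finite. We keep Eilers's
idea of doing this by splitting the K\"unneth sequence for $\QQ/\ZZ$.
Like him, we use that its first term is divisible and that the ideal
lattice is distributive.

The simplification is in the construction of the splitting. In \cite{Ei}
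a coherent family of sections is built, one for each ideal. A section is
extended when the ideal has one maximal subideal, and sections are glued
when it has several. The gluing needs an exact complex of torsion
subgroups of $K_1$, which is obtained from the purity of $K_1(I)$ in
$K_1(A)$ and the Riesz property of $K_*(A)$. We work at the other end of
the sequence, with a single map into the divisible term which is
globally defined throughout. The ideal-preserving maps of this kind form
a group, so we may begin with zero and add corrections until we have a
retraction. This needs no case distinction and no exact complex of
torsion groups. The only property of $K_1$ that it uses is that
$K_1(I)\to K_1(A)$ is injective.

The construction is the proof of Proposition \ref{exist}. Section 2
states the results we quote, and Section 3 proves the reduction to that
proposition. No result of \cite{Ei} is assumed.

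\section{Total $K$-theory of $AD$ algebras}

Ideals are closed and two-sided, and $G[n]$ denotes the subgroup of an
abelian group $G$ annihilated by $n$. The scale $\Sigma(A)$ is the set
of $K_0$-classes of projections in $A$. (An isomorphism preserving the
graded scale of \cite{Ell} also preserves this set, so Theorem
\ref{main} covers either convention.)

Let $A$ be an $AD$ algebra of real rank zero. It has stable rank one.
The group $K_0(A)$ is a limit of groups $\ZZ^k$ with their usual order,
so it is unperforated and torsion free. For $x=[p]\in K_0(A)^+$, let
$I_x$ be the ideal generated by the entries of $p$. We use three
standard facts about $C^*$-algebras of real rank zero and stable rank
one.
\begin{itemize}
\item[(a)] For every ideal $I$, the maps $K_i(I)\to K_i(A)$, $i=0,1$,
are injective \cite[Proposition 4]{LR}. We treat them as inclusions.
\item[(b)] $K_0(I)$ is an order ideal of $K_0(A)$, and $K_0(I_x)$ is the
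order ideal generated by $x$ \cite[2.3]{Zh}.
\item[(c)] An element $(x,y)$ of $K_*(A)$ is positive if and only if
$x\geq0$ and $y\in K_1(I_x)$; see \cite[Section 3]{ET}.
\end{itemize}

The total $K$-theory of a $C^*$-algebra $A$ is the graded group
\[
\uK(A)=K_*(A)\oplus\bigoplus_{n\geq2}K_*(A;\ZZ/n);
\]
see \cite{Sch} and \cite[Section 4]{DG}. The group $K_i(A;\ZZ/n)$ is
annihilated by $n$ and lies in a natural exact sequence
\begin{equation}\label{modn}
0\longrightarrow K_i(A)/nK_i(A)\xrightarrow{\ \rho_n\ }K_i(A;\ZZ/n)
\xrightarrow{\ \beta_n\ }K_{i+1}(A)[n]\longrightarrow0.
\end{equation}
We also write $\rho_n$ for the resulting map on $K_i(A)$. There are
natural maps $\kappa_{mn,n}:K_i(A;\ZZ/n)\to K_i(A;\ZZ/mn)$, which form
an inductive system, and natural maps $\kappa_{n,mn}$ in the opposite
direction. They satisfy
\begin{equation}\label{rel}
\begin{gathered}
\kappa_{mn,n}\rho_n=m\rho_{mn},\qquad
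\kappa_{n,mn}\rho_{mn}=\rho_n,\qquad
\kappa_{mn,n}\kappa_{n,mn}=m\cdot\id,\\
\beta_{mn}\kappa_{mn,n}=\beta_n,\qquad
\beta_n\kappa_{n,mn}=m\beta_{mn}.
\end{gathered}
\end{equation}
For the algebras we consider, an element of $\uK(A)$ is positive when
its $K_0(A)$-component $x$ is positive and the element lies in the image
of $\uK(I_x)$ \cite[Definition 4.6]{DG}. The following is the $AD$ case
of \cite[Theorem 9.1 and Remark 9.3]{DG}.

\begin{theorem}[D\u{a}d\u{a}rlat--Gong]\label{clas}
Let $A$ and $B$ be $AD$ algebras of real rank zero. Let
$\Phi:\uK(A)\to\uK(B)$ be an isomorphism of graded ordered groups which
commutes with all the maps $\rho,\beta,\kappa$ and takes $\Sigma(A)$
onto $\Sigma(B)$. Then $\Phi$ is induced by a $*$-isomorphism.
\end{theorem}

\section{Ideal K\"unneth retractions}

For a $C^*$-algebra $A$, put
\[
D(A)=K_0(A)\otimes\QQ/\ZZ,\qquad
E(A)=K_0(A;\QQ/\ZZ)=\varinjlim\bigl(K_0(A;\ZZ/n),\kappa_{mn,n}\bigr),
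\]
and let $\iota_n:K_0(A;\ZZ/n)\to E(A)$ be the canonical maps. The group
$D(A)$ is divisible. The limit of the sequences \eqref{modn} is the
natural K\"unneth sequence
\begin{equation}\label{kun}
0\longrightarrow D(A)\longrightarrow E(A)\xrightarrow{\ \beta\ }
\tor K_1(A)\longrightarrow0.
\end{equation}
We regard $D(A)$ as a subgroup of $E(A)$, so that
$\iota_n\rho_n(x)=x\otimes\frac1n$.

\begin{lemma}\label{lattice}
Let $A$ be an $AD$ algebra of real rank zero. For every ideal $I$ the
map $E(I)\to E(A)$ is injective. Inside $E(A)$ we have, for all ideals
$I$ and $J$,
\[
D(I)+D(J)=D(I+J),\qquad D(I)\cap E(J)=D(I\cap J).
\]
\end{lemma}

\begin{proof}
The group $K_0(A)/K_0(I)$ is torsion free. Indeed, if $nx\in K_0(I)$
with $n\geq1$, then $-ny\leq nx\leq ny$ for some positive $y\in K_0(I)$.
Unperforation gives $-y\leq x\leq y$, so $x\in K_0(I)$ by (b).
Consequently $D(I)\to D(A)$ is injective. By (a) and \eqref{kun}, so is
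$E(I)\to E(A)$.

By (a), the Mayer--Vietoris sequence of $I$ and $J$ has zero boundary
maps. Tensoring its $K_0$-part with $\QQ/\ZZ$ gives the exact sequence
\[
D(I\cap J)\xrightarrow{\ d\mapsto(d,-d)\ }D(I)\oplus D(J)
\xrightarrow{\ +\ }D(I+J)\longrightarrow0.
\]
Thus $D(I)+D(J)=D(I+J)$ and $D(I)\cap D(J)=D(I\cap J)$. Finally,
$D(A)\cap E(J)=D(J)$, since by (a) both sides are the kernel of $\beta$
on $E(J)$.
\end{proof}

\begin{definition}
Let $A$ be an $AD$ algebra of real rank zero. A homomorphism
$r:E(A)\to D(A)$ \emph{preserves ideals} if $r(E(I))\subseteq D(I)$ for
every ideal $I$. It is an \emph{ideal retraction} if it also fixes
$D(A)$ pointwise.
\end{definition}

The equation $r+\sigma\beta=\id$ matches ideal retractions $r$ with the
ideal-preserving sections $\sigma$ of \cite[Definition 3.2]{Ei}. The
next result is therefore a version of \cite[Proposition 3.4]{Ei}. We
derive it directly from Theorem \ref{clas}. That $\QQ/\ZZ$ can replace
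the finite coefficients is known from \cite{DE}.

\begin{proposition}\label{reduce}
Let $A$ and $B$ be $AD$ algebras of real rank zero which have ideal
retractions. Then every scaled order isomorphism
$(\varphi_0,\varphi_1):K_*(A)\to K_*(B)$ is induced by a
$*$-isomorphism.
\end{proposition}

\begin{proof}
Let $r$ be an ideal retraction for $A$, and let $I$ be an ideal of $A$.
As $K_0(I)$ is torsion free, $r\iota_n\rho_n:x\mapsto x\otimes\frac1n$
is an isomorphism from $K_0(I)/nK_0(I)$ onto $D(I)[n]$. Hence
\eqref{modn} gives isomorphisms
\begin{align*}
(r\iota_n,\beta_n)&:K_0(I;\ZZ/n)\longrightarrow D(I)[n]\oplus K_1(I)[n],\\
\rho_n^{-1}&:K_1(I;\ZZ/n)\longrightarrow K_1(I)/nK_1(I),
\end{align*}
and these commute with the maps induced by $I\subseteq A$.

In these coordinates the operations can be read off from \eqref{rel}.
For $K_0(-;\ZZ/n)$ we have $\rho_n(x)=(x\otimes\frac1n,0)$ and
$\beta_n(d,t)=t$. The map $\kappa_{mn,n}$ is the inclusion, and so
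$\kappa_{n,mn}$ is multiplication by $m$. For $K_1(-;\ZZ/n)$, the map
$\rho_n$ is the quotient map and $\beta_n=0$, while $\kappa_{mn,n}$ and
$\kappa_{n,mn}$ are induced by multiplication by $m$ and by $1$,
respectively.

Take such coordinates for $B$ too. By these formulas, $\varphi_0$,
$\varphi_0\otimes\id$ and $\varphi_1$ define a graded isomorphism
$\Phi:\uK(A)\to\uK(B)$ which extends $(\varphi_0,\varphi_1)$ and
commutes with $\rho,\beta,\kappa$. For $x\in K_0(A)^+$, facts (b) and
(c) give $\varphi_i(K_i(I_x))=K_i(I_{\varphi_0(x)})$ for $i=0,1$. Since
the coordinates commute with inclusions of ideals, $\Phi$ takes the
image of $\uK(I_x)$ onto that of $\uK(I_{\varphi_0(x)})$. So $\Phi$ is
an order isomorphism, and Theorem \ref{clas} applies.
\end{proof}

\section{Constructing ideal retractions}

Theorem \ref{main} follows from Proposition \ref{reduce} and the next
result.

\begin{proposition}\label{exist}
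If $A$ is an $AD$ algebra of real rank zero with finitely many ideals,
then $A$ has an ideal retraction.
\end{proposition}

\begin{proof}
Consider the ideals $M$ for which some ideal-preserving homomorphism
$r:E(A)\to D(A)$ fixes $D(M)$ pointwise. The zero ideal is one, with
$r=0$. Choose a maximal such $M$ and a corresponding $r$, and suppose
that $M\neq A$.

Let $J$ be minimal among the ideals not contained in $M$, and let $P$ be
the sum of all ideals which do not contain $J$. In particular,
$M\subseteq P$. If $I$ does not contain $J$, then $J\cap I\subseteq M$
by the minimality of $J$. The ideal lattice of a $C^*$-algebra is
distributive, so $J\cap P\subseteq M$.

By Lemma \ref{lattice}, $r$ therefore fixes
$D(J)\cap E(P)=D(J\cap P)$ pointwise. Thus
\[
f(d+e)=d-r(d),\qquad d\in D(J),\ e\in E(P),
\]
is a well-defined homomorphism from $D(J)+E(P)$ to $D(J)$. Since $D(J)$
is divisible, it extends to a homomorphism $f:E(A)\to D(J)$.

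The map $f$ preserves ideals. Indeed, if $I$ contains $J$, then
$f(E(I))\subseteq D(J)\subseteq D(I)$, and otherwise $I\subseteq P$ and
$f(E(I))=0$. Hence $r+f$ preserves ideals. It fixes $D(J)$ pointwise by
the definition of $f$, and it fixes $D(M)$ pointwise because
$D(M)\subseteq E(P)$. So it fixes $D(M)+D(J)=D(M+J)$ pointwise,
contradicting the maximality of $M$.
\end{proof}

\begin{remark}
Every ideal either contains $J$ or is contained in $P$. This is the
familiar pairing of join-irreducible and meet-irreducible elements in a
finite distributive lattice. It is the reason why $f$ may be extended
arbitrarily: the target of $f$ takes care of the ideals above $J$, and
its kernel takes care of all the others.

Enlarging an ideal one step at a time is also the method of Bentmann
\cite[Section 4]{Be}, who uses the Mayer--Vietoris sequence as we do in
Lemma \ref{lattice}. He constructs projective resolutions and obtains a
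universal coefficient theorem for $C^*$-algebras over a finite space
with vanishing boundary maps. That theorem lifts isomorphisms of the
$K$-groups of ideals to equivalences in ideal-related $KK$-theory, which
is much more than is needed here.
\end{remark}

\begin{remark}
Finiteness of the ideal lattice is used only in Proposition \ref{exist}.
It cannot be dropped there, by Proposition \ref{reduce} and the example
in \cite[3.3]{DL}. Torsion freeness of $K_0$ is used in Section 3, and
we make no claim about the extension to $ASH$ algebras outlined in
\cite[Remark 4.6]{Ei}.
\end{remark}

\end{document}
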